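\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Suplength}{Suplength}
\DeclareMathOperator{\ev}{ev}

\title{Efficient Cycles in Loop Space from Periodic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Y=[(\CP^2)^{\#4}\times S^2]^\circ$. Elliott proved that the homotopy class
of the puncture in $Y$ is detected by a class $\beta\in H^4(\Omega Y;\R)$ of
cohomological distortion $\Omega(L^6/\log L)$. We give a short proof of this
theorem. The proof also removes the logarithm, and it applies to every $\beta$
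that detects the puncture. Our cycles come from sweeping out the boundary of the
cube $[0,L]^3$ by rectangles and applying one fixed periodic map.
\end{abstract}

\section{Introduction}

This paper is about cycles in a loop space which consist of short loops, have
little volume, and still represent a large homology class. Let $X$ be a
Riemannian manifold. The \textit{suplength} of a chain in $\Omega X$ is the
supremum of the lengths of its loops, and its \textit{volume} is measured in the
uniform metric on $\Omega X$ (see Section~\ref{setup}). Elliott \cite{Ell20a}
defines the \textit{cohomological distortion} of $\beta\in H^n(\Omega X;\R)$ as
\[
\delta_\beta(L)=\sup\{\langle\beta,Z\rangle \mid
\Suplength(Z)\le L,\ \Vol(Z)\le L^n\},
\]
where $Z$ runs over real $n$-cycles. The following example is not needed later,
but it shows our method in a familiar case.

\begin{example}\label{square}
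Let $q\colon T^2=\R^2/\Z^2\to S^2$ collapse the two coordinate circles. For each
$s\in T^2$ we have a periodic map $\R^2\to S^2\times S^2$, given by
$t\mapsto(q(s_1,t_1),q(s_2,t_2))$. For $L\in\mathbb N$ it takes the boundary of
the square $[0,L]^2$ to a loop of the form $a^Lb^La^{-L}b^{-L}$ in
$S^2\vee S^2$. As $s$ varies, these loops form a $2$-cycle of suplength $O(L)$
and volume $O(1)$. The squares which fill them cover $S^2\times S^2$ a total of
$L^2$ times, and accordingly the homology class of the cycle grows like $L^2$.
\end{example}

\subsection{Relation to Gromov's distortion}

The \textit{distortion} $\delta_\alpha(L)$ of a homotopy class
$\alpha\in\pi_n(X)$ is the supremum of those $k$ for which $k\alpha$ has an
$L$-Lipschitz representative. Write
\[
\tau\colon\pi_n(X)\cong\pi_{n-1}(\Omega X)\longrightarrow H_{n-1}(\Omega X)
\]
for the Hurewicz map, and say that $\beta\in H^{n-1}(\Omega X;\R)$
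\textit{detects} $\alpha$ if $\langle\beta,\tau(\alpha)\rangle\ne0$. In that case
$\delta_\beta$ bounds $\delta_\alpha$ from above, up to constants
\cite[Proposition 1.1]{Ell20a}.

A conjecture of Gromov \cite{Gro99} predicted that
$\delta_\alpha(L)=\Omega(L^{n+1})$ whenever $\alpha$ maps to zero in
$H_n(X;\mathbb Q)$. Berdnikov and Manin \cite[Theorem C]{BM22} found a
counterexample: the class $\alpha\in\pi_5(Y)$ of the puncture in
$Y=[(\CP^2)^{\#4}\times S^2]^\circ$ has distortion $o(L^6)$. The main theorem of
Elliott's paper \cite[Theorem A]{Ell20a} says that this $\alpha$ is detected by
a class $\beta$ with $\delta_\beta(L)=\Omega(L^6/\log L)$; see also his thesis
\cite{Ell21}. Berdnikov, Guth and Manin \cite{BGM24} later showed that a
logarithmic loss is unavoidable in the related problem of finding Lipschitz
self-maps of $(\CP^2)^{\#4}$ of large degree.

\subsection{Statement of results}

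We prove Elliott's theorem in the following stronger form.

\begin{thmx}\label{thma}
Give $Y=[(\CP^2)^{\#4}\times S^2]^\circ$ any Riemannian metric, and let
$\alpha\in\pi_5(Y)$ be the class of the puncture. There are classes
$\beta\in H^4(\Omega Y;\R)$ which detect $\alpha$, and every such class has
cohomological distortion $\Omega(L^6)$.
\end{thmx}

Together with \cite{BM22}, this gives $\delta_\alpha=o(\delta_\beta)$ for every
$\beta$ detecting $\alpha$. The possibility of such a gap was raised in
\cite[Section 1.2]{Ell20a}. The exponent $6$ cannot be increased: the class used
by Elliott is an iterated integral of length two, and his estimates
\cite[Section 4]{Ell20b} bound its distortion by $O(L^6)$, with volume counted
with multiplicity.

The cycles for Theorem~\ref{thma} are obtained by replacing the square in
Example~\ref{square} with a cube. This works for a whole class of manifolds.

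\begin{thmx}\label{thmb}
Let $N$ be a closed, oriented, simply connected Riemannian $6$-manifold, let
$Y=N^\circ$, and let $\alpha\in\pi_5(Y)$ be the class of the puncture. Suppose
that $K$ is a closed oriented $3$-manifold and that $F\colon K\times T^3\to N$ is
a map of degree $d$ which is constant on $K\times\{0\}$. Then there is a constant
$C\ge1$ and, for each integer $L\ge1$, an integral $4$-cycle $Z_L$ in $\Omega Y$
such that
\[
\Suplength(Z_L)\le CL,\qquad \Vol(Z_L)\le CL,\qquad
[Z_L]=\pm dL^3\,\tau(\alpha).
\]
\end{thmx}

Elliott assembles his cycles from Pontryagin brackets of Adams--Hilton chains.
To close them up he constructs a homology of volume $O(L\log L)$, as a sum over
$\log L$ scales \cite[Theorem B]{Ell20a}, and he then evaluates them using Chen's
iterated integrals. None of these steps is needed here. Each $Z_L$ is given by
one formula, its size is read off from the Lipschitz constant of $F$, and its
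homology class is found by counting unit cubes. The deepest result we use is the
relative Hurewicz theorem.

\subsection{Outline of the paper}

Section~\ref{setup} fixes conventions and explains how to recognize multiples of
$\tau(\alpha)$. In Section~\ref{proofb} we write down $Z_L$ and prove
Theorem~\ref{thmb}. In Section~\ref{proofa} we construct $F$ for
$N=(\CP^2)^{\#4}\times S^2$ and deduce Theorem~\ref{thma}.

\subsection{Acknowledgements}

Three ideas are borrowed. That running through each loop of a family $L$ times
costs no volume is Elliott's observation, and Example~\ref{square} is a variant
of \cite[Example 2]{Ell20a}. Repeating one map over a grid of cubes is Gromov's
way of making Lipschitz maps of large degree \cite{Gro78}. Finally, Kotschick and
L\"oh \cite{KL09}, using work of Duan and Wang \cite{DW04}, showed that every
closed simply connected $4$-manifold receives a map of nonzero degree from the
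product of a surface and a torus; see also \cite{Neo14}. Lemma~\ref{domination}
is a special case of this with an extra basepoint condition, and we prove it
directly.

\section{Metric and topological setup}\label{setup}

As in \cite{Ell20a}, $\Omega X$ is the space of piecewise smooth Moore loops
based at $x_0\in X$. All the loops we construct are parametrized by $[0,1]$, and
the distance between two such loops is $\sup_t d_X(\gamma_1(t),\gamma_2(t))$. The
volume of an $n$-chain $\sum c_i\sigma_i$ is $\sum|c_i|\Vol(\sigma_i)$, where
$\Vol(\sigma_i)$ is the Hausdorff $n$-measure of the image of $\sigma_i$.

We need only one property of volume. Let $P$ be a closed oriented Riemannian
$n$-manifold, made into a cycle $[P]$ by subdividing it into simplices or cubes.
If $\phi\colon P\to\Omega X$ is $\lambda$-Lipschitz, then
\begin{equation}\label{volume}
\Vol(\phi_*[P])\le\lambda^n\Vol(P).
\end{equation}
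This holds whether or not images are counted with multiplicity.

We use the relative Hurewicz theorem in the following form
\cite[Theorems 4.32 and 4.37]{Hat02}. If $(X,A)$ is an $(n-1)$-connected pair of
path-connected spaces and $n\ge2$, then $\pi_n(X,A)\to H_n(X,A;\Z)$ is
surjective, and it is bijective if $A$ is simply connected.

Now let $N$ be as in Theorem~\ref{thmb}. The punctured manifold $Y=N^\circ$ is
the complement of an open ball $B\subset N$, and $\alpha$ is the class of
$\partial B$. Note that $Y$ is simply connected. We take $x_0$ in its interior.
Let $\ev\colon\Omega N\times S^1\to N$ be the evaluation map, with each loop
rescaled to have domain $S^1=\R/\Z$. Define the \textit{degree} of
$v\in H_5(\Omega N,\Omega Y;\Z)$ by
\[
\deg v=\ev_*(v\times[S^1])\in H_6(N,Y;\Z)=\Z.
\]
Thus $\deg v$ is the number of times that the loops of $v$ cover $B$.

\begin{lemma}\label{degree}
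\begin{enumerate}
\item[(i)] Every $v\in H_5(\Omega N,\Omega Y;\Z)$ satisfies
$\partial v=\pm(\deg v)\,\tau(\alpha)$.
\item[(ii)] If $H^6(N;\R)$ is generated by a product of two classes of positive
degree, then $\tau(\alpha)\ne0$ in $H_4(\Omega Y;\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pair $(N,Y)$ is $5$-connected, and $\pi_6(N,Y)\cong\Z$ is generated by
the ball $\overline B$. So $(\Omega N,\Omega Y)$ is a $4$-connected pair of
path-connected spaces, and the Hurewicz map
\[
\pi_6(N,Y)\cong\pi_5(\Omega N,\Omega Y)\longrightarrow
H_5(\Omega N,\Omega Y;\Z)
\]
is onto. Its target is therefore generated by the image $e$ of $\overline B$,
which is a sweepout of the ball by loops. By construction $\deg e=\pm1$ and
$\partial e=\pm\tau(\alpha)$, and (i) follows.

(ii) Use real coefficients. If $\tau(\alpha)=0$, then $e$ lifts to
$H_5(\Omega N)$, so $\ev$ is nonzero on $H_6(\Omega N\times S^1)$. On the other
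hand, $\ev$ is constant on $\Omega N\times\{0\}$. By the K\"unneth formula, it
pulls back every class of positive degree to a class of the form
$u\times\theta$, where $\theta$ generates $H^1(S^1)$. Since $\theta^2=0$, the map
$\ev^*$ vanishes on $H^6(N)$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thmb}}\label{proofb}

After a homotopy we may assume that $F$ is smooth and that
$F(K\times\{0\})=\{x_0\}$. Regard $F$ as a $\Z^3$-periodic map
$K\times\R^3\to N$, and let $\Pi\subset\R^3$ be the set of points having at least
one integer coordinate. The set $F(K\times\Pi)$ is the smooth image of three
closed $5$-manifolds. It is compact and of measure zero, so it misses some small
ball in $B$. Compose $F$ with a diffeomorphism of $N$ which is isotopic to the
identity, fixes $x_0$, and expands this small ball over $B$. We then have
\begin{equation}\label{walls}
F(K\times\{0\})=\{x_0\}\qquad\text{and}\qquad F(K\times\Pi)\subset Y.
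\end{equation}
Fix a Riemannian metric on $K$ and put $\lambda=\sup\|dF\|$, which is finite by
periodicity. None of these choices involves $L$.

\subsection{The construction of $Z_L$}

Let $Q=[0,L]^2$. For $w\in Q$, let $\rho_w\colon[0,1]\to\R^2\times\R$ be the
rectangular loop
\[
(0,0)\longrightarrow(w,0)\longrightarrow(w,L)\longrightarrow(0,L)
\longrightarrow(0,0),
\]
with each side traversed linearly in time $1/4$. The first, third and fourth
sides always lie in $\Pi$. The second side lies in $\Pi$ when $w\in\partial Q$.
By \eqref{walls}, the formula
\[
V_L(k,w)(t)=F(k,\rho_w(t))
\]
therefore defines a map of pairs
$V_L\colon(K\times Q,\,K\times\partial Q)\to(\Omega N,\Omega Y)$. Our cycle is
\[
Z_L=(V_L)_*[K\times\partial Q].
\]

Each $\rho_w$ has length at most $(2+2\sqrt2)L\le5L$, so
\[
\Suplength(Z_L)\le5\lambda L.
\]
Next, $|\rho_w(t)-\rho_{w'}(t)|\le|w-w'|$ for all $t$. So for fixed $t$, the map
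$(k,w)\mapsto F(k,\rho_w(t))$ takes a path of length $\ell$ in
$K\times\partial Q$ to a path of length at most $\lambda\ell$ in $Y$. Hence
$V_L\colon K\times\partial Q\to\Omega Y$ is $\lambda$-Lipschitz, where
$\partial Q$ is viewed as a circle of length $4L$. By \eqref{volume},
\[
\Vol(Z_L)\le4\lambda^4\Vol(K)\,L.
\]

\subsection{Homological degree of $Z_L$}

We have $[Z_L]=\pm\partial v$ for $v=(V_L)_*[K\times Q]$. The degree of $v$ is
the class in $H_6(N,Y;\Z)$ of the map
\[
K\times Q\times S^1\to N,\qquad (k,w,t)\mapsto F(k,\rho_w(t)).
\]
Only the second side of the rectangle contributes, because the other three are
mapped into $Y$. As $w$ ranges over $Q$, the second side sweeps out $[0,L]^3$
exactly once. So $\deg v$ is the class of $F|_{K\times[0,L]^3}$.

Cut $[0,L]^3$ into $L^3$ unit cubes. Each of them is a fundamental domain for
$T^3$ with boundary in $\Pi$, and so contributes $d$. Thus $\deg v=dL^3$, and
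Lemma~\ref{degree}(i) gives $[Z_L]=\pm dL^3\tau(\alpha)$. This proves
Theorem~\ref{thmb}. \qed

\section{The proof of Theorem \ref{thma}}\label{proofa}

Let $M=(\CP^2)^{\#4}$ and $N=M\times S^2$, and let $\Sigma$ be the closed
oriented surface of genus $4$. As before, $q\colon T^2\to S^2$ is the degree one
map which collapses the two coordinate circles to a point.

\begin{lemma}\label{domination}
There is a map $f\colon\Sigma\times T^2\to M$ of degree $\pm2$ which is constant
on $\Sigma\times\{0\}$.
\end{lemma}

\begin{proof}
We first map to the wedge $X=\bigvee_{i=1}^4\CP^2$. Let
$p\colon S^2\times S^2\to\operatorname{Sym}^2(\CP^1)=\CP^2$ be the quotient by
the interchange of factors, which has degree $2$. For a suitable orientation, the
map
\[
g\colon T^2\times T^2\to\CP^2,\qquad g(s,t)=p\bigl(q(s_1,t_1),q(s_2,t_2)\bigr)
\]
has degree $2$ as well. It sends all points with $s=0$ or $t=0$ to a single
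point, which we take as the $0$-cell of $\CP^2$. So four copies of $g$ fit
together into a map $(\bigvee_{i=1}^4T^2)\times T^2\to X$. Precomposing with the
pinch map $\Sigma\to\bigvee_{i=1}^4T^2$ gives a map
$G\colon\Sigma\times T^2\to X$ which is constant on $\Sigma\times\{0\}$ and has
degree $2$ over each summand.

Now compare the wedge with the connected sum. Let $W=\bigvee_{i=1}^4S^2$, and let
$\eta_i\in\pi_3(W)$ be the Hopf class of the $i$th sphere. Then $X$ is obtained
from $W$ by attaching four $4$-cells $e_i$ along the $\eta_i$. The manifold $M$
is homotopy equivalent to the complex $M'$ obtained from $W$ by attaching one
$4$-cell $e'$ along $\eta_1+\dots+\eta_4$.

The product cell structure on $\Sigma\times T^2$ has a single $4$-cell. By
cellular approximation relative to $\Sigma\times\{0\}$, we may assume that $G$
takes the $3$-skeleton into $W$. On the $4$-cell, $G$ then represents
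\[
2(e_1+\dots+e_4)\in H_4(X,W;\Z)\cong\pi_4(X,W).
\]
On the boundary of that cell it therefore represents
$2(\eta_1+\dots+\eta_4)\in\pi_3(W)$. This class is also the boundary of
$2e'\in\pi_4(M',W)$. So we may keep $G$ on the $3$-skeleton and extend it over
the $4$-cell by a representative of $2e'$. The resulting map
$\Sigma\times T^2\to M'\simeq M$ is the required $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
The top cohomology class of $N$ is the product of those of $M$ and $S^2$. By
Lemma~\ref{degree}(ii), $\tau(\alpha)$ is nonzero in real homology, so some class
in $H^4(\Omega Y;\R)$ detects $\alpha$. Let $\beta$ be any such class, and put
$b=|\langle\beta,\tau(\alpha)\rangle|>0$.

Take $K=\Sigma\times S^1$ and define $F\colon K\times T^3\to M\times S^2$ by
\[
F\bigl((y,s),(t_1,t_2,t_3)\bigr)=\bigl(f(y,(t_1,t_2)),\,q(s,t_3)\bigr).
\]
This map has degree $\pm2$ and is constant on $K\times\{0\}$. Let $C$ and $Z_L$
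be given by Theorem~\ref{thmb}. For a real number $R\ge C$, set
$L=\lfloor R/C\rfloor$. The two cycles $\pm L^3Z_L$ have suplength at most
$CL\le R$ and volume at most $CL^4\le R^4$, and one of them pairs with $\beta$ to
give $2bL^6$. Hence
\[
\delta_\beta(R)\ge2b\lfloor R/C\rfloor^6=\Omega(R^6).\qedhere
\]
\end{proof}

\end{document}
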